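\documentclass[reprint,amsmath,amssymb]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Reachable squeezing spectra and optimal splitting of a multimode bosonic Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Splitting a one-dimensional Bose gas produces number squeezing, but it also excites longitudinal phonons.
Optimising both is difficult, because a single tunnel coupling has to steer infinitely many modes.
Here, we solve this control problem for a homogeneous multimode bosonic Josephson junction in the harmonic regime.
We prove that a spectrum of mode energies can be prepared in a time $T$ if and only if it lies above the adiabatic spectrum and satisfies a band limit, and we construct the sequence that prepares it.
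This yields the optimal trade-off between number squeezing and heating at any initial temperature.
From the ground state, one sequence reaches a squeezing factor $2\hbar/(\pi\mu T)$ with a heating of $\pi\hbar/(48cT^2)$ per unit length, where $\mu$ is the chemical potential and $c$ the speed of sound.
No sequence heats less, up to a relative correction of order the plasma period divided by $T$.
In a box that sound crosses in less than $T$, any level of number squeezing is reached without creating a phonon.
\end{abstract}
\maketitle

Number-squeezed states of split Bose-Einstein condensates are a resource for interferometry \cite{esteve,berrada}. In one dimension (1D), two tunnel-coupled condensates form a multimode bosonic Josephson junction (BJJ), which simulates the sine-Gordon field theory \cite{gritsev,schweigler}. After decoupling, the fluctuations left in each longitudinal mode act as a mode-dependent temperature \cite{kitagawa,gring,langen}. A good splitting sequence should therefore squeeze the global atom number difference and leave the other modes cold.

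Zhang \textit{et al.}\ \cite{zhang} observed squeezing oscillations in a multimode BJJ and used them in a two-step sequence that reached $-9.2\,$dB of spin squeezing. They also showed that better squeezing protects spatial phase correlations. Their sequence was tuned on the spatial zeroth mode, since a multimode optimisation was out of reach. Optimal control and shortcuts to adiabaticity have likewise been developed for the global observables \cite{grond,juliadiaz,jaeger} and, more recently, for the transverse motion \cite{kuriatnikov}.

For extended fields, optimal ramps are known for weak interaction quenches in a Luttinger liquid \cite{bacsi}, and there are shortcuts that use other controls \cite{dupays,agarwal}. A time-dependent mass, which is what the tunnel coupling provides, defines a scattering problem on the time axis. This analogy gives excitation-free pulses between equal masses \cite{lombardo}, reconstructs a drive from its spectrum \cite{schmidt}, and bounds cosmological particle production \cite{ageeva}. To our knowledge, it has remained open which spectra a decoupling of given duration can produce, and which of them is best.

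In this work, we answer both questions within the harmonic theory of the junction. We characterise all reachable spectra, which turns the nonlinear control problem into a linear programme. We then construct sequences that optimise squeezing and heating together, and prove a matching bound for all other sequences. The bound covers two-step, parametric and numerically optimised ramps alike.

Our method follows the pulse-design strategy of choosing a response, factorising it and inverting a scattering problem \cite{pauly}. For free fermions, this strategy recently showed that the light-cone bound of Ref.\,\cite{mbeng} on variational circuits is attained \cite{marwaha,kol}. We build on Korotyaev's characterisation of Jost functions \cite{korotyaev}, on the two-sheeted description of step-like scattering \cite{christiansen}, and on extremal band-limited majorants \cite{vaaler,littmann}.

\section*{Model of a multimode BJJ}

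We consider two homogeneous 1D quasi-condensates, each with density $\rho_0$, atomic mass $M$, interaction constant $g$ and chemical potential $\mu=g\rho_0$. In the Josephson regime $|J|\ll\mu$ and for small phase fluctuations, the relative density $\rho_-$ and relative phase $\phi$ are governed by \cite{gritsev}
\begin{equation}\label{eq:H}
H=\int dz\Big[\frac g4\rho_-^2+\frac{\hbar^2\rho_0}{4M}(\partial_z\phi)^2+J(t)\rho_0\phi^2\Big].
\end{equation}
All results below refer to this Hamiltonian.

We label a mode by its frequency $k$ in the decoupled trap, which is $c=\sqrt{\mu/M}$ times its wave number. Its amplitude obeys
\begin{equation}\label{eq:mode}
\ddot f+[k^2+u(t)]f=0,\qquad u=4\mu J/\hbar^2 .
\end{equation}
A \emph{sequence of duration} $T$ has $u=\omega_0^2>0$ for $t<0$ and $u=0$ for $t>T$. In between, $u$ is any real square-integrable function. Here $\omega_0$ is the initial plasma frequency. We allow both signs of $J$, since reversing the sign is equivalent to imprinting a relative phase $\pi$. We return to $J\ge0$ below.

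For $t<0$ we take $f=e^{-i\omega t}$ with $\omega=\sqrt{k^2+\omega_0^2}$. The \emph{spectrum} of a sequence is
\begin{equation}\label{eq:S}
S(k)=\frac{|\dot f(T)|^2+k^2|f(T)|^2}{2\omega}.
\end{equation}
If the junction starts in equilibrium at a temperature $\Theta\ge0$, mode $k$ ends with the energy $\hbar\nu_kS(k)/2$, where $\nu_k=\coth(\hbar\omega/2k_B\Theta)$. We write $\nu$ for $\nu_k$ at $k=0$, so that $\nu=1$ in the ground state. An adiabatic splitting corresponds to $S=|k|$.

The energy of the zeroth mode is $\mu\xi_N^2/2$, where $\xi_N^2=\Delta^2N_-/N$ is the number squeezing factor. The squeezing and the heating per unit length of a long junction are thus
\begin{equation}\label{eq:merit}
\xi_N^2=\frac{\nu\hbar}{\mu}S(0),\qquad
\varepsilon=\frac{\hbar}{4\pi c}\int_{\mathbb R}\nu_k\,(S-|k|)\,dk .
\end{equation}
For a given sequence and density, the variance of the global phase $\Phi$ at time $T$ falls as $1/N$. In a long junction, $\xi_N^2$ is therefore also the spin squeezing factor $\xi_N^2/\langle\cos\Phi\rangle^2$.

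\section*{Preparing a prescribed spectrum}

A sudden decoupling gives $\omega S=k^2+\omega_0^2/2$. We describe any other spectrum by its deviation from this case,
\begin{equation}\label{eq:G}
G(k)=\omega S(k)-k^2-\omega_0^2/2 .
\end{equation}

\textbf{Theorem 1.} \textit{An even, continuous function $S$ is the spectrum of a sequence of duration $T$ if and only if}
\begin{itemize}
\item[(i)] \textit{$S(k)\ge|k|$ for all $k$, and}
\item[(ii)] \textit{$G$ is integrable and $\int G(k)e^{ik\tau}dk=0$ for $|\tau|>2T$.}
\end{itemize}

Condition (i) is the uncertainty relation. Condition (ii) expresses that the sequence cannot spread correlations further than $2cT$. The main point is that there is no further restriction, although only one function $J(t)$ is available. The proof is constructive and gives $J(t)$ from one spectral factorisation and one linear integral equation (see Appendix).

Both conditions are linear in $S$. The reachable spectra thus form a convex set, and minimising any weighted sum of mode energies is a linear programme, for every $T$ and $\omega_0$.

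Theorem 1 also lets us choose which modes stay unexcited. Let $C(k)$ be an even entire function of exponential type at most $T$. Suppose that it is real and bounded on the real axis and has no zero on the segment $[0,i\omega_0]$. Then
\begin{equation}\label{eq:design}
S(k)=|k|+\frac{2C(k)^2}{\pi\omega}\int_0^{\omega_0}
\frac{\kappa^2\sqrt{\omega_0^2-\kappa^2}\;d\kappa}{C(i\kappa)^2(k^2+\kappa^2)}
\end{equation}
is reachable in time $T$ (see Appendix). Every mode at a zero of $C$ undergoes an exact shortcut to adiabaticity.

\section*{Optimal sequence for number squeezing}

We use Eq.\,\eqref{eq:design} with
\begin{equation}\label{eq:C}
C(k)=\cos kT-s\,\frac{\sin kT}{kT},\qquad 0\le s<1 .
\end{equation}
Increasing $s$ moves the first zero towards $k=0$, which squeezes the zeroth mode at the expense of its neighbours. With $c_s(x)=\cosh x-s\sinh(x)/x$ and $\lambda_s=\pi s/(1-s)$, we define
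\begin{align}
X(s)&=\frac2\pi(1-s)^2\int_0^\infty\frac{dx}{c_s(x)^2},\label{eq:X}\\
Y(s)&=2\int_0^\infty\frac{(x+s)e^{-x}}{c_s(x)}\,dx-\lambda_sX(s).\label{eq:Y}
\end{align}

\textbf{Theorem 2.} \textit{Let $0\le s<1$ and $T'=T+1/\omega_0$. The following holds at every initial temperature.}

(a) \textit{The sequence defined by Eqs.\,\eqref{eq:design} and \eqref{eq:C} achieves}
\begin{equation}\label{eq:upper}
\xi_N^2\le\frac{\nu\hbar}{\mu T}X(s),\qquad
\varepsilon\le\frac{\nu\hbar}{4\pi cT^2}Y(s).
\end{equation}

(b) \textit{Every sequence of duration $T$ with $\xi_N^2\le\nu\hbar X(s)/(\mu T')$ has}
\begin{equation}\label{eq:lower}
\varepsilon\ge\frac{\nu\hbar}{4\pi cT'^2}\Big[Y(s)-\frac{12}{(\omega_0T')^2}\Big].
\end{equation}
\textit{For $s=0$, Eq.\,\eqref{eq:lower} holds whatever the value of $\xi_N^2$.}

The two bounds meet for $\omega_0T\gg1$, so the curve $(X,Y)$ is the optimal trade-off, including its constants. At $s=0$ we have $X=2/\pi$ and $Y=\pi^2/12$. The sequence of least heating therefore gives
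\begin{equation}\label{eq:opt}
\xi_N^2\simeq\frac{2\nu\hbar}{\pi\mu T},\qquad
\varepsilon\simeq\frac{\pi\nu\hbar}{48\,cT^2}.
\end{equation}
As $\omega_0\to\infty$, its spectrum becomes the known extremal majorant of $|k|$ \cite{littmann}.

Stronger squeezing has a definite cost. For $s\to1$ the integrals are dominated by small $x$, where $c_s\simeq1-s+x^2/3$. This gives $X\simeq\frac12\sqrt{3(1-s)}$ and $XY\to3\pi/4$. Every value of $X$ below $2/\pi$ is thus covered, and for strong squeezing the optimum obeys
\begin{equation}
\varepsilon\,\xi_N^2\simeq\frac{3\nu^2\hbar^2}{16\,\mu cT^3}.
\end{equation}
In this regime, each further $3\,$dB of squeezing doubles the unavoidable heating.

The construction extends the two-step idea of Ref.\,\cite{zhang}. For $s=0$, $\omega_0T\ll1$ and $|k|\gg\omega_0$, Eq.\,\eqref{eq:design} reduces to $S-|k|\simeq\omega_0^4\cos^2(kT)/(8|k|^3)$. This is the leading-order spectrum of a sequence that halves $J$, holds it for a time $T$, and then switches it off.

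For comparison, a linear ramp of $J$ turns Eq.\,\eqref{eq:mode} at $k=0$ into the Airy equation. For $\omega_0T\gg1$ it gives $S(0)\simeq2\pi\,\mathrm{Ai}'(0)^2(\omega_0^2/T)^{1/3}$. Its squeezing factor falls only as $T^{-1/3}$ and exceeds Eq.\,\eqref{eq:opt} by the factor $0.66\,(\omega_0T)^{2/3}$.

The two-mode parameters quoted in Ref.\,\cite{zhang} correspond to $\mu=UN/2\approx h\times578\,$Hz and $\omega_0\approx2\pi\times308\,$Hz. For $T=20\,$ms, Eq.\,\eqref{eq:opt} gives $-20.6\,$dB at $\nu=1$ and $-17.6\,$dB at $\nu=2$, about $9\,$dB better than the linear ramp of $J$. The upper and lower bounds on the least heating differ by $6\%$. These are values for the model \eqref{eq:H}, not measurements.

\section*{Tuning the squeezing without heating}

In a box of length $L$, only the modes $k_j=j\pi c/L$ exist. If $\delta=T-L/c$ is positive, we may choose
\begin{equation}
C(k)=\frac{\sin(kL/c)}{kL/c}\Big(\cos k\delta-s\,\frac{\sin k\delta}{k\delta}\Big).
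\end{equation}
This function vanishes at all $k_j$ with $j\ge1$, so every phonon mode keeps its initial occupation exactly. Moreover, $C(0)=1-s$ and $C(i\kappa)\ge c_s(\kappa\delta)$. Equation \eqref{eq:design} then gives
\begin{equation}
\xi_N^2\le\frac{\nu\hbar}{\mu\delta}X(s),
\end{equation}
which tends to zero as $s\to1$. Starting from the ground state, one obtains the phonon vacuum together with an arbitrarily squeezed zeroth mode. In practice, the growing global phase fluctuations eventually invalidate Eq.\,\eqref{eq:H}.

\section*{Sequences with positive tunnel coupling}

We have not shown that the sequences of Theorem 1 keep $J\ge0$. However, this constraint does not change the optimum.

\textbf{Theorem 3.} \textit{For every sequence with spectrum $S$ there are sequences of the same duration with $J\ge0$ whose spectra satisfy $S_n(0)\to S(0)$ and $\int|S_n-S|\,dk\to0$.}

Hence Eq.\,\eqref{eq:upper} can be approached arbitrarily closely with $J\ge0$, while Eq.\,\eqref{eq:lower} holds in any case. The proof uses trains of reflectionless $\sech^2$ pulses \cite{kay}. A pulse slightly weaker than the reflectionless one acts as a negative coupling. The peak coupling grows with the accuracy, so Theorem 3 establishes sharpness within the model and is not meant as an experimental recipe.

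\section*{Squeezing and spatial correlations}

The quantities $\xi_N^2$ and $\varepsilon$ control the phase correlation function $\langle\cos\theta\rangle=e^{-\langle\theta^2\rangle/2}$, where $\theta=\phi(z)-\phi(z')$. After dephasing, half of the energy of each mode resides in the phase gradient. For $\bar z=|z-z'|$, the variance $\langle\theta^2\rangle$ then exceeds its adiabatic value by
\begin{equation}
\frac{M}{2\pi\hbar\rho_0c}\int\nu_k(S-|k|)\,\frac{4\sin^2(k\bar z/2c)}{(k/c)^2}\,dk .
\end{equation}
The last factor is at most $\bar z^2$. With the Luttinger parameter $K=\pi\hbar\rho_0/(2Mc)$, the $s=0$ sequence therefore guarantees
\begin{equation}
\frac{\langle\cos\theta\rangle}{\langle\cos\theta\rangle_{\rm ad}}\ge
\exp\Big[-\frac{\pi^2\nu}{96K}\Big(\frac{\bar z}{cT}\Big)^2\Big]
\end{equation}
at all distances.

At large $\bar z$ the integral is set by $k=0$, and the correlations decay over the length $\lambda_T=2\hbar^2\rho_0/(M\mu\xi_N^2)$ \cite{kitagawa}. The same sequence gives $\lambda_T\ge2KcT/\nu$. Since $K\gg1$ for quasi-condensates, the phase stays ordered far beyond the distance that sound travels during the splitting.

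\section*{Conclusion and outlook}

We have determined all spectra that a tunnel-coupling sequence of given duration can prepare in a harmonic multimode BJJ. From this we derived sequences that optimise number squeezing and heating together, with bounds that no other sequence can beat. The analysis assumes a homogeneous gas and a linear phonon dispersion, and it places no limit on the amplitude of $J$. Including such a limit, a longitudinal trap and the sine-Gordon nonlinearity remains open. The sequences found here provide a benchmark and a starting point for those problems.

\section*{Appendix}

We write $m=\omega_0$, $F=\omega S$ and $y_-=\max(-y,0)$. For a function $p$ on $[0,T]$ we set $\hat p(\omega)=\int_0^Tp(x)e^{2i\omega x}dx$. Note that
\begin{equation}\label{eq:FG}
F-|k|\omega=G+\tfrac12(\omega-|k|)^2 ,
\end{equation}
and that the last term is integrable. By the Paley--Wiener theorem, condition (ii) says that $G$ is integrable and entire of exponential type at most $2T$. It implies $|G(k)|\le\|G\|_\infty e^{2T|\im k|}$.

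\subsection*{Mode functions as Jost solutions}

We first prove that (i) and (ii) are necessary. Put $V(x)=m^2-u(T-x)$ for $x>0$, which vanishes for $x>T$. The function $y(x)=e^{i\omega T}f(T-x)$ solves $-y''+Vy=\omega^2y$ and equals $e^{i\omega x}$ for $x\ge T$.

Let $\psi(\omega)=y(0)$, the Jost function, and $\chi(\omega)=y'(0)$. For real integrable $V$ they have the following standard properties \cite{marchenko}. Both are entire and turn into their complex conjugates under $\omega\to-\bar\omega$. They satisfy
\begin{gather}
|\psi|+\frac{|\chi|}{1+|\omega|}\le\text{const}\cdot e^{2T(\im\omega)_-},\label{eq:growth}\\
\chi(\omega)\psi(-\omega)-\chi(-\omega)\psi(\omega)=2i\omega .\label{eq:wronski}
\end{gather}
Further, $\psi\to1$ at infinity in the closed upper half plane, and for large real $\omega$
\begin{equation}\label{eq:born}
\begin{aligned}
\psi&=1+\frac{\hat V(\omega)-\hat V(0)}{2i\omega}+O(\omega^{-2}),\\
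\chi&=i\omega-\tfrac12[\hat V(\omega)+\hat V(0)]+O(\omega^{-1}).
\end{aligned}
\end{equation}

Equation \eqref{eq:S} becomes
\begin{equation}\label{eq:F}
2F=\chi(\omega)\chi(-\omega)+k^2\psi(\omega)\psi(-\omega).
\end{equation}
This is even and entire in $\omega$, hence entire in $k$, and of type at most $2T$ by Eq.\,\eqref{eq:growth}. For $k\ge0$, Eq.\,\eqref{eq:wronski} gives $2(F-k\omega)=|k\psi+i\chi|^2$, which proves (i). By Eq.\,\eqref{eq:born}, $k\psi+i\chi=-i\hat V(\omega)+O(1/k)$, which is square integrable. With Eq.\,\eqref{eq:FG}, this proves (ii).

\subsection*{Construction of the sequence}

For sufficiency we use the following case of Theorem 1.1 of Ref.\,\cite{korotyaev}. \textit{Let $p$ be real and integrable on $[0,T]$. If $\psi=1+[\hat p(\omega)-\hat p(0)]/(2i\omega)$ has no zeros in $\im\omega\ge0$, then it is the Jost function of a real integrable potential supported in $[0,T]$.}

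\textit{Factorisation.} Let $S$ satisfy (i) and (ii). We parametrise both frequencies by $w\in\mathbb C\setminus\{0\}$,
\begin{equation}
k=\tfrac m2(w-w^{-1}),\qquad\omega=\tfrac m2(w+w^{-1}),
\end{equation}
and define
\begin{equation}
P(w)=\frac{2(F+k\omega)}{m^2w^2}=1+\frac{2G(k)}{m^2w^2}.
\end{equation}
This function is even and analytic for $w\ne0$. On the real axis, $0\le P\le1+r^2/w^2$ with $r^2=2\|G\|_\infty/m^2$.

For $\im w>0$ we have $\im k>0$, so $Pe^{2ikT}w^2/(w+i)^2$ is bounded there. The logarithm of the modulus of a nonzero bounded analytic function is locally integrable on the boundary and is bounded above by its Poisson integral \cite{koosis}. Since $\log P=O(w^{-2})$ at real infinity, $\log P$ is integrable, and we can define the outer function
\begin{equation}
\mathcal O(w)=\exp\Big[\frac1{2\pi i}\int_{\mathbb R}\frac{\log P(x)}{x-w}\,dx\Big],\quad\im w>0 .
\end{equation}
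It has no zeros, and $\mathcal O(-\bar w)=\overline{\mathcal O(w)}$. On the real axis $|\mathcal O|^2=P$, and $|\mathcal O|\to1$ at infinity. Comparing Poisson integrals gives, for $\im w>0$,
\begin{equation}\label{eq:outer}
|\mathcal O|\le|1+ir/w|,\qquad|P|\le|\mathcal O|^2e^{2T\im k}.
\end{equation}

For $\im w<0$ we set $\mathcal O(w)=P(w)/\mathcal O(-w)$. The boundary values agree wherever $P\neq0$, and by Eq.\,\eqref{eq:outer} the real zeros of $P$ are removable singularities. Hence
\begin{equation}
a(w)=mw\,\mathcal O(w)\,e^{imT/w}
\end{equation}
is analytic for $w\ne0$. It obeys $a(-\bar w)=-\overline{a(w)}$ and
\begin{gather}
a(w)a(-w)=-2(F+k\omega),\label{eq:aa}\\
|a(w)|\le m(|w|+r)\,e^{mT[(\im w)_-+(\im w^{-1})_-]}.\label{eq:abound}
\end{gather}

\textit{Candidate Jost data.} We define
\begin{equation}
\psi=\frac{a(w)-a(1/w)}{2k},\qquad\chi=\frac i2[a(w)+a(1/w)],
\end{equation}
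so that $a=k\psi-i\chi$. Both are regular at $w=\pm1$ and invariant under $w\to1/w$. They are therefore entire in $\omega$, and they have the required conjugation symmetry. Equation \eqref{eq:abound} gives Eq.\,\eqref{eq:growth}. The parts of Eq.\,\eqref{eq:aa} that are even and odd in $k$ give Eqs.\,\eqref{eq:F} and \eqref{eq:wronski}.

\textit{Behaviour at large real $w$.} Choose $R$ such that $P\ge1/2$ for real $|x|>R$. The range $|x|<R$ contributes an imaginary multiple of $1/w$, plus $O(w^{-2})$, to $\log\mathcal O$. For $|x|>R$ we use
\[
\frac1{x-w}=-\frac1w+\frac{x}{w(x-w)} .
\]
There $x\log P=O(1/x)$ lies in $L^2\cap L^4$, and so does its Cauchy transform \cite{koosis}. Expanding the exponential gives $a(w)=mw+iA_0+L^2$. Here $A_0$ is real, and $L^2$ denotes a term that is square integrable near infinity.

Also, $|a(1/w)|^2=2(F-|k\omega|)$ is integrable by Eq.\,\eqref{eq:FG}. As $mw=k+\omega$, we obtain
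\begin{equation}\label{eq:asym}
2i\omega(\psi-1)+A_0=L^2,\qquad\chi=i\omega-A_0/2+L^2 .
\end{equation}
By Eq.\,\eqref{eq:growth} and the Paley--Wiener theorem, the left side of the first equation equals $\hat p(\omega)$ for a real $p\in L^2(0,T)$. Setting $\omega=0$ gives $\hat p(0)=A_0$, so $\psi$ has the required form.

\textit{Absence of zeros.} The region $Q=\{|w|>1,\ 0<\arg w<\pi/2\}$ corresponds to the first quadrant of $\omega$ and to the upper half plane of $k^2$. Since $F$ is smooth, even and at least $m|k|$, we have $F(0)>0$. Hence $a$ has no zeros on the closure of $Q$. The function $\mathcal G=i\psi/a$ is continuous there and vanishes at infinity. It satisfies
\begin{equation}
|a|^2\im\mathcal G=|\psi|^2\re k+\im(\chi\bar\psi).
\end{equation}

On the real ray and on the arc, $\omega\ge0$ is real, and $\im(\chi\bar\psi)=\omega$ by Eq.\,\eqref{eq:wronski}. On the imaginary ray both terms vanish. The minimum principle thus gives $\im\mathcal G>0$ in $Q$. On the imaginary ray, $\mathcal G$ is consequently a real, strictly increasing function of $k^2\le-m^2$. It tends to $0$ as $k^2\to-\infty$ and is therefore positive.

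So $\psi$ has no zeros in the open first quadrant, on the positive imaginary axis or at $\omega=0$. Symmetry covers the second quadrant, and Eq.\,\eqref{eq:wronski} excludes the remaining real zeros.

\textit{The sequence.} Korotyaev's theorem now provides a potential $V$ with Jost function $\psi$. Comparing with Eq.\,\eqref{eq:born} gives $\hat V(\omega)-\hat p(\omega)=\hat V(0)-A_0+O(1/\omega)$. By the Riemann--Lebesgue lemma, $\hat V(0)=A_0$, and hence $V\in L^2$.

Let $\chi_V$ be the boundary derivative of the Jost solution of $V$. Both $\chi$ and $\chi_V$ satisfy Eq.\,\eqref{eq:wronski}, so $(\chi-\chi_V)/\psi$ is even in $\omega$. It is analytic and $O(|\omega|)$ in the closed upper half plane, so it is entire and constant. By Eqs.\,\eqref{eq:born} and \eqref{eq:asym} it is square integrable at infinity, so it vanishes. Equation \eqref{eq:F} then shows that $u(t)=m^2-V(T-t)$ has the spectrum $S$. This proves Theorem 1.

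Explicitly, $V(x)=-2\frac{d}{dx}\mathcal K(x,x)$, where $\mathcal K$ solves the Marchenko equation \cite{marchenko}
\begin{gather*}
\mathcal K(x,y)+\mathcal M(x+y)+\int_x^\infty\!\mathcal K(x,x')\mathcal M(x'+y)\,dx'=0,\\
\mathcal M(y)=\int\frac{d\omega}{2\pi}\Big[1-\frac{\psi(-\omega)}{\psi(\omega)}\Big]e^{i\omega y}.
\end{gather*}

\subsection*{Spectra with prescribed zeros}

Let $d\sigma=\frac2\pi\kappa^2\sqrt{m^2-\kappa^2}\,d\kappa$ on $[0,m]$. An elementary integration gives
\begin{equation}\label{eq:lorentz}
\tfrac12(\omega-|k|)^2=\int\frac{d\sigma(\kappa)}{k^2+\kappa^2}.
\end{equation}
The spectrum \eqref{eq:design} clearly satisfies (i). By Eqs.\,\eqref{eq:FG} and \eqref{eq:lorentz}, it has
\begin{equation}
G(k)=\int\frac{C(k)^2/C(i\kappa)^2-1}{k^2+\kappa^2}\,d\sigma(\kappa).
\end{equation}
The numerator cancels the poles. So $G$ is entire of type at most $2T$ and $O(k^{-2})$ on the real axis, which is (ii).

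To prove Theorem 2(a), we use units with $T=1$ and take $C$ from Eq.\,\eqref{eq:C}. Since $\sqrt{m^2-\kappa^2}\le\omega$,
\begin{equation}
S-|k|\le W(k):=\frac2\pi\int_0^\infty\frac{C(k)^2\kappa^2\,d\kappa}{c_s(\kappa)^2(k^2+\kappa^2)} .
\end{equation}
In particular, $S(0)\le W(0)=X(s)$. Integrating the three terms of $C^2=\cos^2k-s\sin(2k)/k+s^2\sin^2(k)/k^2$ gives
\begin{equation}
\int\frac{C^2\,dk}{k^2+\kappa^2}+\frac{\lambda_sC(0)^2}{\kappa^2}
=\frac{\pi(\kappa+s)e^{-\kappa}c_s(\kappa)}{\kappa^2}.
\end{equation}
Hence $\int W\,dk=Y(s)$. Together with $\nu_k\le\nu$, this proves Eq.\,\eqref{eq:upper}.

\subsection*{Lower bound on the heating}

Consider any sequence, and let $\Gamma=F-|k|\omega\ge0$. We set $\gamma=1/m$ and $\eta=s/T'$. As $x\coth x$ is increasing, $\nu_k\omega\ge\nu m$. Thus $\nu_k(S-|k|)\ge\nu\Gamma/[m(1+\gamma^2k^2)]$, and
\begin{equation}\label{eq:cost}
\frac{4\pi c\,\varepsilon}{\nu\hbar}+\frac{\lambda_s}{T'}\frac{\mu\xi_N^2}{\nu\hbar}\ge\frac Im ,
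\end{equation}
where
\[
I=\int\frac{\Gamma\,dk}{1+\gamma^2k^2}+\frac{\lambda_s}{T'}\Gamma(0).
\]
We bound $I$ by a quadrature formula with positive weights.

\textit{Nodes.} Write $E(k)=(1-i\gamma k)e^{-ikT}=A-iB$ with
\[
A=\cos kT-\gamma k\sin kT,\quad B=\sin kT+\gamma k\cos kT,
\]
and set $D=A-\eta B/k$, so that $D(0)=1-s$. For $\im k>0$ we have $|E(k)|>|E(\bar k)|$. Therefore $-A/B$ maps the upper half plane into itself. Its pole at the origin is $-1/(T'k)$. Adding $\eta/k$ removes only the fraction $s<1$ of this pole, so $-D/B$ also maps the upper half plane into itself. The zeros $k_j$ of $D$ are thus real and simple, with $D'(k_j)/B(k_j)<0$.

\textit{Quadrature.} Define
\begin{equation}
Z(k)=\frac{1+i\eta/k}{E(k)D(k)} ,
\end{equation}
which is analytic for $\im k>0$. On the real axis,
\[
Z=\frac{1+i(B+\eta A/k)/D}{1+\gamma^2k^2}.
\]
Its residue at $0$ is $i\lambda_s/(\pi T')$. Its residue at $k_j$ is $-i\alpha_j/\pi$, where
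\[
\alpha_j=-\frac{\pi(1+\eta^2/k_j^2)B(k_j)}{(1+\gamma^2k_j^2)D'(k_j)}>0 .
\]

We integrate $GZ$ and $Z/(k^2+\kappa^2)$ around the rectangle with corners $\pm R$ and $\pm R+iR$, passing above the real poles. Here $R=(n+\frac12)\pi/T$ with integer $n\to\infty$. On the three outer sides $|\sin kT|\ge e^{T\im k}/3$, so $Z=O(|k|^{-2}e^{-2T\im k})$ and these sides contribute $O(1/R)$. The only enclosed pole is that of the second integrand at $i\kappa$. We take real parts and combine the two integrals according to Eqs.\,\eqref{eq:FG} and \eqref{eq:lorentz}. This gives
\begin{equation}
I-\sum_j\alpha_j\Gamma(k_j)=\int\frac{\pi Z(i\kappa)}{\kappa}\,d\sigma(\kappa).
\end{equation}
The sum is nonnegative, and hence
\begin{equation}\label{eq:Ibound}
\frac Im\ge2\int_0^m\sqrt{1-\frac{\kappa^2}{m^2}}\;\frac{(\kappa+\eta)\,d\kappa}{E(i\kappa)D(i\kappa)} .
\end{equation}

\textit{Estimate of the integral.} With $x=\kappa T$ and $y=\kappa\gamma$, we have $E(i\kappa)=(1+y)e^x\le e^{\kappa T'}$ and
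\[
0<D(i\kappa)=\cosh x+y\sinh x-s\,\frac{\sinh x+y\cosh x}{x+y}.
\]
We claim that $D(i\kappa)\le c_s(x+y)$. Both sides are affine in $s$, so it suffices to check $s=0$ and $s=1$. For $s=0$ the claim follows from the addition theorem for $\cosh$. For $s=1$ it is equivalent to
\[
y(x+y)\sinh x\le\int_x^{x+y}t\sinh t\,dt ,
\]
which follows from $\sinh t\ge(t/x)\sinh x$ for $t\ge x$.

In Eq.\,\eqref{eq:Ibound} we now replace the square root by $1-\kappa^2/m^2$ and extend the integral to infinity. Both steps lower its value. Since $c_s(x)\ge x^2/3$, we have $2\int_0^\infty x^2(x+s)e^{-x}c_s^{-1}dx\le12$. Therefore
\begin{equation}
\frac{T'^2I}{m}\ge Y(s)+\lambda_sX(s)-\frac{12}{(mT')^2}.
\end{equation}
With Eq.\,\eqref{eq:cost} and $\lambda_0=0$, this proves Theorem 2(b).

\subsection*{Trains of reflectionless pulses}

To prove Theorem 3, we use units with $T=1$ and divide $[0,1]$ into $n$ equal intervals with centres $t_j$. Let $u_j$ be the integral of $u$ over the $j$th interval. Then $\sum|u_j|\le\|u\|_1$ and $\sum u_j^2\le\|u\|_2^2/n$. On that interval we replace $u$ by
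\begin{equation}
\big(2\Omega^2+\tfrac32u_j\Omega\big)\sech^2[\Omega(t-t_j)],\qquad\Omega=n^2,
\end{equation}
which is positive for large $n$.

\textit{One pulse.} For $k\ge1$ we write $f=\alpha+\beta$ and $\dot f=-ik(\alpha-\beta)$. Initially $\alpha-1$ and $\beta$ are $O(k^{-2})$, and at the end $S-k=2k^2|\beta|^2/\omega$.

The pulse $2\Omega^2\sech^2\Omega t$ on the whole time axis has the solutions
\[
h(t)=\frac{k-i\Omega\tanh\Omega t}{\sqrt{k^2+\Omega^2}}\,e^{-ikt}
\]
and $\bar h$, with $|h|\le1$. Our truncated pulse differs from it by $v=\frac32u_j\Omega\sech^2\Omega t$ plus tails of total variation $O(\Omega^2e^{-n})$ and area $O(\Omega e^{-n})$. By variation of constants, the coefficients of $h$ and $\bar h$ evolve with the generator
\[
\frac{iv}{2k}\begin{pmatrix}-|h|^2&-\bar h^2\\h^2&|h|^2\end{pmatrix}.
\]
Using $\int\sech^2(x)e^{-2iyx}dx=2\pi y/\sinh\pi y$, the propagator of $(\alpha,\beta)$ over one interval is
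\begin{equation}\label{eq:block}
\mathcal R\Big[1+\frac{iu_j}{2k}\begin{pmatrix}-d_1&-d_2\\d_2&d_1\end{pmatrix}+\mathcal E_j\Big]\mathcal R .
\end{equation}
Here $\mathcal R=\mathrm{diag}(e^{-i\vartheta/2},e^{i\vartheta/2})$, $\vartheta=k/n+2\arctan(\Omega/k)$, and
\[
d_1=\frac{3k^2+\Omega^2}{k^2+\Omega^2},\qquad d_2=-\frac{\pi k/\Omega}{\sinh(\pi k/\Omega)} .
\]
The remainder $\mathcal E_j$ contains the higher orders and the tails. With $e_j=u_j^2+\Omega^2e^{-n}$, its diagonal entries are $O(e_j/k)$. After one integration by parts in the tails, its off-diagonal entries are $O(e_j/k^2)$. Note that $\sum e_j=O(1/n)$.

\textit{Bounded $k$.} Here $\vartheta=\pi+k/n+O(1/\Omega)$, $d_1=1+O(\Omega^{-2})$ and $d_2=-1+O(\Omega^{-2})$. Up to an overall sign and an error $O(1/\Omega+e_j)$, Eq.\,\eqref{eq:block} is thus the propagator of the kick $u_j\delta(t-t_j)$. The errors sum to $O(1/n)$, and the product of kicks converges to the propagator of $u$. Hence $S_n\to S$ uniformly on every interval $[1,k_*]$.

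\textit{Large $k$.} Expanding the product of the matrices \eqref{eq:block} gives, uniformly in $n$,
\begin{equation}
S_n-k\le\frac{d_2^2}{k}\Big|\sum_ju_je^{-2ij\vartheta}\Big|^2+O(k^{-3}).
\end{equation}
For $n\ge4$ we have $1/(2n)\le d\vartheta/dk\le1/n$. We split $k>k_*$ into intervals on which $\vartheta$ grows by $\pi$. By Parseval's identity, the squared sum integrates to at most $2\pi\|u\|_2^2$ on each of them. The $l$th interval, $l=0,1,\dots$, starts beyond $k_*+\pi ln$, and $d_2^2=O(e^{-k/\Omega})$. Therefore
\[
\int_{k_*}^\infty(S_n-k)\,dk=O\Big(\frac1{k_*}+\frac{\log n}{n}\Big).
\]
Letting first $n$ and then $k_*$ grow shows that $\int_{|k|\ge1}|S_n-S|\,dk\to0$.

\textit{Small $k$.} By Theorem 1, the functions $\omega(S_n-S)\sin(k)/k$ are integrable and of exponential type at most $3$. Their $L^1$ norm on $|k|\ge1$ tends to zero. The Logvinenko--Sereda theorem \cite{kovrijkine} states that, for a fixed type, the $L^1$ norm on $\mathbb R$ is bounded by a constant times the norm on any set that fills a fixed fraction of every sufficiently long interval. So the full $L^1$ norm tends to zero, and by the band limit so does the supremum. Hence $S_n\to S$ uniformly on $|k|\le1$, which completes the proof.

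\end{document}
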